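\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmIntr}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\W}{\mathbf{W}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Sq}{\operatorname{Sq}^2}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{The special linear version of Quillen's stratification theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a linear algebraic group $G$ act on a smooth variety $X$ over a perfect field of characteristic different from $2$. We compute the equivariant Witt-sheaf cohomology ring $H^*_G(X,\W)/2$ up to $F$-isomorphism. For $BG$ over an algebraically closed field the answer is assembled from those elementary abelian $2$-subgroups that lie in the derived subgroup of their own centralizer. Over a non-real field we determine when a Borel construction becomes finite after inverting the Hopf map, and we compute up to $F$-isomorphism the $\eta$-periodic stable cohomotopy of $BG$ for every finite group. For a split simply connected simple group the Krull dimension is the one predicted by the real points, but for $E_8$ the spectrum has an additional component of dimension $5$.
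\end{abstract}

\maketitle

\section{Introduction.}

The main structural result on characteristic classes for an arbitrary structure group is Quillen's theorem \cite{Qu}. It states that for a compact Lie group $G$ the restriction to the elementary abelian $p$-subgroups,
\[
H^*(BG,\F_p)\to \varprojlim_E H^*(BE,\F_p),
\]
is an \emph{$F$-isomorphism}: every element of the kernel is nilpotent and every element of the target has a $p^n$-th power in the image. This gives the prime spectrum and the Krull dimension of the cohomology ring even when a presentation is out of reach. The same statement holds for Chow rings, by Yagita \cite{Ya} and Totaro \cite{To2} for finite groups and by Hemminger \cite{He} in general.

The theories in which the stable Hopf map $\eta$ is invertible behave differently. The ordinary cohomology among them is $H^*(-,\W)$, the cohomology of the sheaf of Witt rings. Ananyevskiy \cite{An} computed $A^*(BSL_n)$ for every $SL$-oriented theory with invertible $\eta$. He was guided by the principle that such a theory resembles the cohomology of real points, with $SL_2$ in place of the circle and $(SL_2)^{[n/2]}$ in place of the maximal torus. Later computations treat one family at a time: symplectic and special linear groups \cite{HW}, quadratically oriented bundles \cite{BW}, the normalizer of the torus in $SL_2$ \cite{Le}, diagonalizable groups \cite{DM,Ha,La}. Mantovani, Matszangosz and Wendt \cite{MMW} confirmed the principle for all groups over $\mathbb{R}$ \emph{after inverting $2$}, and asked for a general description of $H^*(BG,\W)$ comparable to the classical formula with Weyl group invariants. At the prime $2$ no general description seems to be known. Over a field in which $-1$ is a sum of squares, $2$ is nilpotent in the Witt ring, so there the prime $2$ is the whole problem.

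We solve this problem up to $F$-isomorphism, for all groups and all smooth actions. Quillen's statement cannot be carried over literally, because an elementary abelian $2$-group $E$ has no Witt cohomology in positive degrees \cite{Ha}. Still, the centre of $SL_2$ detects the powers of the Euler class, in the Chow ring $S(E)$ of $BE$ modulo $2$. It turns out that the relevant property of this subgroup is that all characters of its centralizer are trivial on it. Over an algebraically closed field we call an elementary abelian $2$-subgroup $E\subset G$ \emph{special} if
\[
E\subset [Z_G(E),Z_G(E)].
\]

\begin{thmIntr}
For a linear algebraic group $G$ over an algebraically closed field of characteristic different from $2$ there is an $F$-isomorphism
\[
H^*(BG,\W)\to \varprojlim_{E\ \mathrm{special}} S(E),
\]
where $S(E)$ is the ring of polynomials on the $\F_2$-vector space $E$ and the limit is taken over inclusions and conjugations.
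\end{thmIntr}

\noindent The general version, for $H^*_G(X,\W)/2$ over a perfect field, is Theorem~\ref{thm_main} in section~6. It also shows that a power of every element of the limit comes from special linear cobordism. For a general action the answer depends on Brauer classes as well as on stabilizers, see Remark~\ref{rem_brauer}.

The proof occupies sections 3--6. We show that, up to nilpotents, Witt cohomology modulo $2$ is the ring of functions on the locus in the spectrum of the Chow ring where the derivation $\Sq$ vanishes, and we identify this locus. The subgroup $(SL_2)^m$ and the associated splitting principle are used both to identify the locus and to construct classes.

Sections 7 and 8 contain consequences for other theories, including those without any orientation. In Theorem~\ref{thm_finite} we determine the Borel constructions that become retracts of smooth varieties after inverting $\eta$. In Theorem~\ref{thm_sphere} we combine the main theorem with the resolution of the $\eta$-periodic sphere by Bachmann and Hopkins \cite{BH}. Over an algebraically closed field the result reads as follows, with $\Qc_G$ denoting the above limit.

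\begin{thmIntr}
For a finite group $G$ there is an $F$-isomorphism
\[
\pi^*_\eta(BG)\to \Qc_G[\beta]/\big(\beta\cdot\Qc_G^{>0}\big),\qquad \deg\beta=-4.
\]
In particular, $\pi^*_\eta(BG)$ has a non-nilpotent element of positive degree if and only if the Sylow $2$-subgroups of $G$ are nonabelian.
\end{thmIntr}

\noindent In topology, by contrast, the Segal conjecture \cite{Ca} implies that the stable cohomotopy of $BG$ vanishes in all positive degrees.

In section 9 we find the special subgroups in a number of cases. For instance, the Witt cohomology of the symmetric group $\Sg_n$ modulo $2$ has the same spectrum as $H^*(\Sg_{[n/2]},\F_2)$. For simple groups we can measure how far the principle of \cite{An} holds at the prime $2$.

\begin{thmIntr}
For a split simply connected simple group $G$ the Krull dimension of $H^*(BG,\W)/2$ equals the rank of a maximal compact subgroup of the split real group of the same type. For split $SO_{4l+2}$, $l\ge 1$, it exceeds this rank by one. Over $\mathbb{C}$ the spectrum of $H^*(BE_8,\W)$ has irreducible components of dimensions $8$ and $5$.
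\end{thmIntr}

\noindent So for $E_8$ there is no description by invariants in a polynomial ring, even up to $F$-isomorphism. As with Quillen's theorem, our results do not describe the nilradical.

\section{Preliminaries on Witt cohomology and Borel constructions.}

Throughout the paper $k$ is a perfect field of characteristic different from $2$, $G$ is a smooth affine algebraic group over $k$, and $X$ is a smooth quasi-projective $G$-variety with an ample $G$-linearized line bundle. Neither $G$ nor $X$ has to be connected. The field is \emph{non-real} if $-1$ is a sum of squares. In this case every element of the fundamental ideal $I(k)\subset W(k)$, including $2$, is nilpotent.

An \emph{$\eta$-periodic theory} is a commutative ring spectrum $A\in\SH(k)$ on which $\eta$ is invertible. For a motivic space $Z$ we put $A^p(Z)=[\Sigma^\infty Z_+,\Sigma^{p,0}A]$ and obtain a graded commutative $W(k)$-algebra. We use the following examples, see \cite{BH}: the sphere with $\eta$ inverted, whose cohomology is denoted $\pi_\eta^*$; the special linear cobordism $MSL_\eta$; the spectrum $KW$ of Balmer's Witt groups; its connective cover $kw$; and the spectrum $HW$ representing $H^*(-,\W)$. The last four are $SL$-oriented, and there are ring morphisms $MSL_\eta\to HW$ and $kw\to HW$. Connectivity refers to the homotopy $t$-structure, whose heart consists of homotopy modules \cite{Mo}.

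\begin{definition}
Fix a closed embedding $G\subset\Gamma=Sp_{2m}$ and let $U_n$ be the variety of $2m\times n$ matrices of rank $2m$. For a smooth closed subgroup $H\subset \Gamma$ and a smooth linearized $H$-variety $Z$ put
\[
Z_{H,n}=(Z\times U_n)/H,\qquad Z_H=\varinjlim Z_{H,n},\qquad A^*_H(Z)=A^*(Z_H).
\]
The space $Z_H$ is the \emph{Borel construction}, and $BG=pt_G$. Set $Y=(\Gamma\times X)/G$. This is a smooth quasi-projective $\Gamma$-variety with $Y_{\Gamma,n}=X_{G,n}$.
\end{definition}

Let $V=V_1\perp\dots\perp V_m$ be the standard representation of $\Gamma$ decomposed into planes. We denote by
\[
\Delta=(SL_2)^m\supset T=(\mathbb{G}_m)^m\supset D=(\mu_2)^m
\]
the stabilizer of these planes, its diagonal torus and its centre. Put $\Gamma_j=Sp(V_1\perp\dots\perp V_j)$ and $\Ch^*=CH^*/2$. The facts we need are listed below.

(1) \textit{Approximation} \cite{EG,MV,DM}. The matrices of rank less than $2m$ have codimension $n-2m+1$, so by purity the cofiber of $Z_{H,n}\to Z_H$ is $(n-2m+1)$-connective. Hence cohomology with coefficients in a homotopy module can be computed, in each degree, on $Z_{H,n}$ with $n\gg0$. It depends only on the stack $[Z/H]$ and is functorial in this stack. For trivial $H$ one has $Z_H\simeq Z$. For every ring spectrum $A$ the map $A^*_H(Z)\to\varprojlim A^*(Z_{H,n})$ is surjective. Its kernel has square zero, since the mapping telescope is a union of two pieces, each equivalent to a disjoint union of some of the $Z_{H,n}$.

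(2) \textit{Gersten complexes} \cite{Fa}. Let $\I^q\subset\W$ be the powers of the fundamental ideal, with $\I^q=\W$ for $q\le 0$. The groups $H^*(Z,\I^q)$ are computed by a complex whose $p$-th term is the sum of the (twisted) groups $I^{q-p}(k(z))$ over the points of codimension $p$. Put $J^p(Z)=H^p(Z,\I^p)$. It follows that there are exact sequences
\begin{gather*}
H^p(Z,\I^{p+1})\to J^p(Z)\xrightarrow{\rho}\Ch^p(Z)\xrightarrow{\delta}J^{p+1}(Z),\\
\Ch^{p-1}(Z)\xrightarrow{\delta}J^p(Z)\xrightarrow{\omega}H^p(Z,\W)\to 0.
\end{gather*}
The bigraded theory $H^*(-,\I^*)$ is $SL$-oriented, and $\rho$ and $\omega$ are ring homomorphisms preserving Thom classes (up to sign conventions that play no role below).

(3) \textit{The Steenrod square.} The composition $\rho\delta$ is the Steenrod operation $\Sq\colon\Ch^p\to\Ch^{p+1}$ \cite[Theorem~1.1]{To1}, see also \cite{AF}. It is a derivation commuting with pullbacks, $\Sq\Sq=0$, and $\Sq x=x^2$ for $x\in\Ch^1$.

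(4) \textit{Splitting principle} \cite{PW1}. Let $A^*$ be either $\Ch^*$ or an $SL$-oriented $\eta$-periodic theory, and let $e_i$ be the Euler class of $V_i$. The morphism $Y_{\Delta,n}\to Y_{\Gamma,n}$ is a tower of quaternionic projective bundles, so $A^*(Y_{\Delta,n})$ is a free $A^*(Y_{\Gamma,n})$-module with the basis
\[
\{e_1^{a_1}\cdots e_m^{a_m}\mid 0\le a_i\le m-i\}.
\]
The Borel classes $b_j=b_j(V)$, of degree $2j$, pull back to the elementary symmetric polynomials $\sigma_j(e_1,\dots,e_m)$.

(5) \textit{Gysin sequences.} The variety $Y_{\Gamma_{j-1},n}$ is an affine bundle over the complement to the zero section of the bundle $V_1\perp\dots\perp V_j$ on $Y_{\Gamma_j,n}$. The Euler class of this bundle is $b_j$. So for an $SL$-oriented $\eta$-periodic theory, or a module over it, we have an exact sequence
\[
A^{p-1}(Y_{\Gamma_{j-1},n})\to A^{p-2j}(Y_{\Gamma_j,n})\xrightarrow{b_j}A^p(Y_{\Gamma_j,n})\to A^p(Y_{\Gamma_{j-1},n}).
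\]
The same holds for modules over $\I^*$, where $b_j$ raises the index $q$ by $2j$ as well.

\section{Comparison with the Chow ring.}

In this section we show that passing from $J^*$ to the Chow ring loses only classes that are nilpotent modulo $2$. The point is to have a bound that does not grow with the dimension of the approximation.

\begin{lemma}
\label{lem_rho}
Let $a\in J^n_G(X)$ and $\rho(a)=0$. Then some power of $\omega(a)$ is divisible by $2$ in $H_G^*(X,\W)$.
\end{lemma}
\begin{proof}
The class $a$ comes from some $a'\in H^n_G(X,\I^{n+1})$. All the data, including $a'$, are defined over the perfect closure of a finitely generated subfield of $k$. So we may assume that $c=\operatorname{cd}_2 k(\sqrt{-1})$ is finite. Put $d=c+\dim Y+1$.

Let $y\in Y$ be a point of codimension $p$ and let $i\ge d-p$. Then $I^i(k(y)(\sqrt{-1}))=0$ by the Milnor conjecture \cite{OVV} and the Arason--Pfister theorem. By \cite[Corollary~35.27]{EKM} it follows that $2\colon I^i(k(y))\to I^{i+1}(k(y))$ is bijective. Let $\mathcal{C}^q$ be the cone of $2\colon \I^q\to\I^{q+1}$. The Gersten complexes show that $H^*(Y,\mathcal{C}^q)=0$ for $q\ge d$.

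We claim that
\[
H^p_{\Gamma_j}(Y,\mathcal{C}^q)=0\quad\text{for } q-p>d.
\]
These groups vanish for $p\le -2$, so for $j=0$ the claim has just been proved. The general case follows by induction on $j$, and for fixed $j$ on $p$, from the Gysin sequence
\[
H^{p-2j}_{\Gamma_j}(Y,\mathcal{C}^{q-2j})\to H^p_{\Gamma_j}(Y,\mathcal{C}^q)\to H^p_{\Gamma_{j-1}}(Y,\mathcal{C}^q).
\]
Taking $j=m$ we see that $2\colon H^p_G(X,\I^q)\to H^p_G(X,\I^{q+1})$ is surjective for $q-p>d$. For $N=d+2$ this applies to $a'^N\in H_G^{nN}(X,\I^{nN+N})$.
\end{proof}

\section{Sectors.}

Here we set up Quillen's category in a form suitable for an arbitrary base field.

Let $E$ be an elementary abelian $2$-group and let $\widehat E$ be its group of characters, written additively. Put $S(E)=\operatorname{Sym}^*\widehat E=\Ch^*(BE)$. If $E$ acts trivially on an $H$-variety $Z$, then $\Ch^*_{E\times H}(Z)=S(E)\otimes\Ch^*_H(Z)$ \cite[Chapter~2]{To2}.

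\begin{definition}
Let $X_E$ be the scheme of pairs $(x,\phi)$, where $\phi\colon E\to G$ is an injective homomorphism and $x\in X$ is fixed by $\phi(E)$. The group $G$ acts on it by $g(x,\phi)=(gx,g\phi g^{-1})$. A \emph{sector} is a pair $(E,C)$ with $C$ a connected component of the stack $[X_E/G]$. Its \emph{rank} is the rank of $E$. A morphism $(E',C')\to(E,C)$ is an injection $E'\to E$ such that the restriction $X_E\to X_{E'}$ takes $C$ to $C'$. Every subgroup of $E$ determines in this way a \emph{subsector} of $(E,C)$.
\end{definition}

For an injective homomorphism $\phi=(\chi_1,\dots,\chi_m)\colon E\to D$ denote by $L_\phi$ its centralizer in $\Gamma$ and by $Y^\phi$ the fixed locus of $\phi(E)$. The group $L_\phi$ is a product of symplectic groups containing $\Delta$. The scheme $Y^\phi$ is smooth, since $2$ is invertible.

\begin{lemma}
\label{lem_coord}
We have $[X_E/G]\cong\coprod_\phi[Y^\phi/L_\phi]$, where $\phi$ runs over the injective homomorphisms $E\to D$ up to permutations of the $\chi_i$.
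\end{lemma}
\begin{proof}
Both $[X_E/G]$ and $[Y_E/\Gamma]$ classify objects of $[X/G]=[Y/\Gamma]$ with a faithful action of $E$. A homomorphism $E\to\Gamma$ over any base is an orthogonal decomposition of $V$ indexed by $\widehat E$, and each summand is locally a sum of symplectic planes. So the scheme of injective homomorphisms $E\to \Gamma$ is the disjoint union of the orbits $\Gamma/L_\phi$. The fiber of $Y_E$ over $\phi$ is $Y^\phi$.
\end{proof}

Since $L_\phi$ is connected, every sector has the form $C=[Z/L_\phi]$ for a connected component $Z$ of $Y^\phi$. We say that the sector is \emph{given by} $(\phi,Z)$. The order of the characters $\chi_i$ may be prescribed arbitrarily. Up to isomorphism there are finitely many sectors.

\begin{definition}
For a sector given by $(\phi,Z)$ let $\res_C$ be the composition
\[
\Ch^*_G(X)=\Ch^*_\Gamma(Y)\to\Ch^*_E(Z)=S(E)\otimes\Ch^*(Z)\to S(E)\otimes\Ch^0(Z)=S(E).
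\]
We write $\res_Z$ for the analogous homomorphisms defined on $\Ch^*_{L_\phi}(Z)$ and on $\Ch^*_\Delta(Y)$.
\end{definition}

Equivalently, $\res_C$ is the pullback along the morphism $BE_{k'}\to[X/G]$ given by any point of $C$ over a finite extension $k'$. Hence it does not depend on the choices and is compatible with morphisms of sectors. It commutes with $\Sq$, and
\begin{equation}
\label{eq_borel}
\res_Z e_i=\chi_i^2,\qquad \res_C b_j=\sigma_j(\chi_1^2,\dots,\chi_m^2).
\end{equation}
The characters $\chi_i$ span $\widehat E$, so $S(E)$ is a finite module over $\F_2[b_1,\dots,b_m]$.

The next lemma is one half of Quillen's theorem for Chow rings, cf.\ \cite{Ya,To2,He}. We include a proof in the form we need.

\begin{lemma}
\label{lem_chow}
If $x\in\Ch^*_G(X)$ and $\res_Cx=0$ for every sector, then $x$ is nilpotent.
\end{lemma}
\begin{proof}
The morphism $Y_{T,n}\to Y_{\Gamma,n}$ is a tower of projective and affine bundles, so it suffices to prove that $x$ is nilpotent in $\Ch_T^*(Y)$. By the generic slice theorem \cite[Proposition~4.10]{Th} there are $T$-stable open subsets $\varnothing=Y_0\subset\dots\subset Y_s=Y$ such that each difference $Y_i-Y_{i-1}$ is isomorphic to $T/H\times Y'$, with $H\subset T$ a subgroup scheme and $Y'$ smooth and connected with trivial action. For $E=H\cap D$ we have $\widehat E=\widehat H/2$ and
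\[
\Ch^*_T(T/H\times Y')=S(E)\otimes\Ch^*(Y').
\]
The component of $x$ in $S(E)\otimes\Ch^0(Y')$ is its restriction to a sector, hence zero. So $x$ is nilpotent on every stratum.

Suppose that $x^a=0$ on $Y_{i-1}$ and $x^b=0$ on $Y_i-Y_{i-1}$. Then on $Y_i$ the class $x^a$ is a pushforward from $Y_i-Y_{i-1}$, and $x^{a+b}=0$ by the projection formula. The lemma follows by induction.
\end{proof}

\section{Special sectors and the Steenrod square.}

Let $(E,C)$ be a sector. The group $E$ acts by automorphisms on every object of $C$. Therefore it acts on each line bundle over $C$ by a character, which we call the \emph{weight} of the bundle.

\begin{definition}
A sector $(E,C)$ is \emph{special} if every line bundle over $C$ has trivial weight. Equivalently, $E$ acts with determinant $1$ on every vector bundle over $C$.
\end{definition}

Pulling back line bundles, we see that a subsector of a special sector is special.

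\begin{definition}
Let $K$ be a field of characteristic $2$. We regard $v\in E\otimes K=\Hom(\widehat E,K)$ as a $K$-point of $\Spec S(E)$. It is \emph{generic} if $\chi(v)\ne0$ for every nonzero $\chi\in\widehat E$. Every $v$ is a generic point of $E'\otimes K$ for a unique subgroup $E'\subset E$.
\end{definition}

For a sector given by $(\phi,Z)$ let $\iota\colon Z\to Y$ be the embedding and $N$ its normal bundle. Denote by $\varepsilon_Z\in S(E)$ the product of the characters of $E$ on a fiber of $N$, with multiplicities. None of them is trivial, because $Z$ is a component of the fixed locus. So $\varepsilon_Z(v)\neq0$ for every generic $v$.

\begin{proposition}
\label{prop_special}
For a sector $(E,C)$ given by $(\phi,Z)$ the following conditions are equivalent.
\begin{enumerate}
\item The sector is special.
\item $\res_C\circ\Sq$ vanishes on $\Ch^*_G(X)$.
\item There is a generic point $v$ such that $(\res_C\Sq x)(v)=0$ for all $x\in\Ch_G^*(X)$.
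\end{enumerate}
If they hold, then $\res_Z\circ\Sq$ vanishes on $\Ch^*_\Delta(Y)$ as well.
\end{proposition}
\begin{proof}
$(1)\Rightarrow(2)$. We use the coaction of a central subgroup, as Broto and Henn do in group cohomology \cite{BrH}. Put $L=L_\phi$. Since $\phi(E)$ is central in $L$ and acts trivially on $Z$, the multiplication $\mu\colon E\times L\to L$ induces
\[
\mu^*\colon\Ch^*_L(Z)\to S(E)\otimes\Ch^*_L(Z).
\]
Let $x\in\Ch_L^*(Z)$ and write $f=\res_Zx$ as a polynomial in a basis $u_1,\dots,u_r$ of $\widehat E$. Restricting to $E\times E$ we get
\[
(1\otimes\res_Z)\mu^*x=f(u+u')\in S(E)\otimes S(E),
\]
where $u'$ denotes the variables of the second factor. The group $\Ch^1_L(Z)$ consists of the first Chern classes of line bundles over $C=[Z/L]$ \cite[Theorem~1]{EG}. The map $\res_Z$ takes such a class to the weight, which is zero. Hence the part of $f(u+u')$ linear in $u'$ vanishes, that is, $\partial f/\partial u_i=0$ for all $i$. Thus
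\[
\res_Z\Sq x=\Sq f=\sum_i u_i^2\,\frac{\partial f}{\partial u_i}=0.
\]
It remains to note that $\res_C$ factors through $\Ch^*_L(Z)$.

$(2)\Rightarrow(3)$ is clear, since generic points exist over every sufficiently large field.

$(3)\Rightarrow(1)$. The map $\partial(x)=(\res_Z\Sq x)(v)$ is a derivation from $\Ch_\Delta^*(Y)$ to $K$. It vanishes on $\Ch^*_\Gamma(Y)$ by assumption and on the classes $e_i$ by \eqref{eq_borel}. By the splitting principle it vanishes identically. Let $\mathcal{L}$ be a line bundle of weight $\chi$ over $C$. The self-intersection formula gives $\res_Z\iota_*(1)=\varepsilon_Z$ and $\res_Z\iota_*c_1(\mathcal{L})=\varepsilon_Z\chi$. Therefore
\[
0=\partial(\iota_*c_1(\mathcal{L}))=\chi(v)\,\partial(\iota_*1)+\varepsilon_Z(v)\chi(v)^2=\varepsilon_Z(v)\chi(v)^2.
\]
So $\chi(v)=0$, and $\chi=0$ because $v$ is generic.

The last claim follows from the splitting principle in the same way, since the derivation $\res_Z\circ\Sq$ kills $\Ch^*_\Gamma(Y)$ and the $e_i$.
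\end{proof}

\begin{definition}
Let $(E,C)$ be a special sector. By the proposition, the homomorphism $\res_C\circ\rho$ vanishes on the image of $\delta$, which is the kernel of $\omega$. So there is a unique ring homomorphism
\[
r_C\colon H^*_G(X,\W)\to S(E)\quad\text{with}\quad r_C\circ\omega=\res_C\circ\rho.
\]
In the same way we obtain its extension $r_Z\colon H^*_\Delta(Y,\W)\to S(E)$. The maps $r_C$ assemble to
\[
r\colon H^*_G(X,\W)\to\Qc_G(X)=\varprojlim_{(E,C)\ \mathrm{special}}S(E).
\]
We write $\Qc_G$ for $\Qc_G(pt)$.
\end{definition}

\section{The stratification theorem.}

We first describe the kernel of $r$.

\begin{proposition}
\label{prop_kernel}
If $\alpha\in H^n_G(X,\W)$ and $r(\alpha)=0$, then some power of $\alpha$ is divisible by $2$.
\end{proposition}
\begin{proof}
Choose $a\in J^n_G(X)$ with $\omega(a)=\alpha$ and put $x=\rho(a)$. Let $\mathfrak{a}\subset\Ch_G^*(X)$ be the ideal generated by the image of $\Sq$. We claim that $x$ lies in every prime ideal $\mathfrak{p}\supset\mathfrak{a}$.

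The homomorphism $\Ch^*_G(X)\to\prod S(E)$, with the product over all isomorphism classes of sectors, is finite, and its kernel is a nil ideal by Lemma~\ref{lem_chow}. By lying over, $\mathfrak{p}$ is the kernel of $y\mapsto(\res_Cy)(v)$ for some sector $(E,C)$, some field $K$ and some $v\in E\otimes K$. Passing to a subsector we may assume that $v$ is generic. Since $\mathfrak{p}\supset\mathfrak{a}$, the sector is special by Proposition~\ref{prop_special}. So $\res_Cx=r_C(\alpha)=0$ and $x\in\mathfrak{p}$.

Thus $x^s=\sum y_i\Sq z_i$ for some $s\ge1$ and homogeneous $y_i,z_i$. For $w=\sum y_i^2z_i\Sq z_i$ we have
\[
\rho\delta(w)=\Sq w=\sum y_i^2(\Sq z_i)^2=x^{2s}.
\]
Hence $a^{2s}-\delta(w)$ lies in the kernel of $\rho$. Its image under $\omega$ is $\alpha^{2s}$, and Lemma~\ref{lem_rho} finishes the proof.
\end{proof}

Now we construct classes. Let $A$ be an $SL$-oriented $\eta$-periodic theory with a ring morphism $A\to HW$. Such a morphism preserves Thom classes. Indeed, by the Thom isomorphism two Thom classes in Witt cohomology differ by a section of $\W$ on the base, and the normalization forces them to agree wherever the bundle is trivial. We keep the notation $r$, $r_C$, $r_Z$ for the induced homomorphisms on $A^*_G(X)$ and $A^*_\Delta(Y)$.

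\begin{proposition}
\label{prop_separate}
Let $(E,C)$ and $(E',C')$ be special sectors with generic points $v\in E\otimes K$ and $v'\in E'\otimes K$. Suppose that $r_C(a)(v)=r_{C'}(a)(v')$ for all $a\in A^*_G(X)$. Then there is an isomorphism of sectors taking $v$ to $v'$.
\end{proposition}
\begin{proof}
Let the sectors be given by $(\phi,Z)$ and $(\phi',Z')$. Applying the assumption to the Borel classes and using \eqref{eq_borel}, we find that the families $\chi_i(v)^2$ and $\chi'_i(v')^2$ coincide up to order. The field $K$ has characteristic $2$, so after a reordering $\phi(v)=\phi'(v')$ in $D\otimes K$. Since $v$ is generic, a character of $D$ is trivial on $\phi(E)$ exactly when it vanishes at $\phi(v)$, and likewise for $v'$. Hence $\phi(E)=\phi'(E')$, and we may assume that $E=E'$, $\phi=\phi'$ and $v=v'$. It remains to prove that $Z=Z'$.

Let $c$ be the codimension of $Z$. The bundle $N\oplus N^\vee$ is symplectic, so it has a Thom class in $A$. Pull this class back along
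\[
Y_{\Delta,n}\to Y_{\Delta,n}/(Y_{\Delta,n}-Z_{\Delta,n})\simeq Th(N)\to Th(N\oplus N^\vee).
\]
The resulting classes are compatible in $n$, so they come from a class $\tau\in A_\Delta^{2c}(Y)$. The same construction in $J^*$ lifts the image of $\tau$ in Witt cohomology, and in $\Ch^*$ it gives $\iota_*c_c(N^\vee)$. Thus $r_Z(\tau)=\varepsilon_Z^2$. If $Z'\ne Z$, then these components are disjoint and $r_{Z'}(\tau)=0$.

On the other hand, expand $\tau$ on each $Y_{\Delta,n}$ in the monomial basis given by the splitting principle. The coefficients are unique, hence compatible in $n$, so they come from classes $a_I\in A^*_\Gamma(Y)$. The maps $r_Z$ and $r_{Z'}$ factor through the limit over $n$, and they agree on the $e_i$. Therefore
\[
r_Z(\tau)(v)=\sum_I r_C(a_I)(v)\prod_i\chi_i(v)^{2I_i}=r_{Z'}(\tau)(v).
\]
The left-hand side is $\varepsilon_Z(v)^2\neq0$, so $Z=Z'$.
\end{proof}

\begin{theorem}
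\label{thm_main}
The homomorphism
\[
r\colon H^*_G(X,\W)/2\to\Qc_G(X)
\]
is an $F$-isomorphism to a finitely generated $\F_2$-algebra. Moreover, let $A$ be an $SL$-oriented $\eta$-periodic theory with a ring morphism to $HW$, for example $MSL_\eta$ or $kw$. Then every element of $\Qc_G(X)$ has a $2^s$-th power, for some $s$, in the image of $A^*_G(X)$.
\end{theorem}
\begin{proof}
The kernel of $r$ is a homogeneous ideal, and it is nil by Proposition~\ref{prop_kernel}. It remains to prove the second claim, which includes the case $A=HW$. Let $R$ be the image of $A^*_G(X)$. We have
\[
R\subset\Qc_G(X)\subset\prod S(E),
\]
with the product over the isomorphism classes of special sectors. All three rings are finite over $\F_2[b_1,\dots,b_m]$. Let $K$ be an algebraically closed field of characteristic $2$. Every homomorphism from $R$ or $\Qc_G(X)$ to $K$ extends to the product. So it is the evaluation at a point $v$ of a special sector, and passing to a subsector we may take $v$ generic. Isomorphic triples $(E,C,v)$ define the same homomorphism on the limit $\Qc_G(X)$. Hence Proposition~\ref{prop_separate} shows that
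\[
\Hom(\Qc_G(X),K)\to\Hom(R,K)
\]
is bijective. Thus $\Spec\Qc_G(X)\to\Spec R$ is a finite universal homeomorphism of schemes of finite type over $\F_2$. A power of the Frobenius factors through every such morphism \cite[Proposition~6.6]{Ko}, see also \cite[Appendix~B]{Qu}.
\end{proof}

If $k$ is non-real, then $2$ is nilpotent and the theorem describes $H^*_G(X,\W)$ itself.

\begin{cor}
\label{cor_strata}
For an algebraically closed field $K$ of characteristic $2$, the ring homomorphisms $H^*_G(X,\W)\to K$ correspond bijectively to the isomorphism classes of special sectors with a generic $K$-point. The irreducible components of $\Spec\big(H^*_G(X,\W)/2\big)$ correspond to the isomorphism classes of maximal special sectors, and the dimension of a component is the rank of the sector.
\end{cor}
\begin{proof}
The first claim was established in the proof of the theorem. The spectrum is the union of the images of the finite morphisms from $\Spec S(E)$. Apply the first claim to the point of $E$ with values in an algebraic closure of the fraction field of $S(E)$. It shows that one image lies in another exactly when the first sector is isomorphic to a subsector of the second.
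\end{proof}

\begin{cor}
A homogeneous class $\alpha\in H^*_G(X,\W)$ is nilpotent if and only if $r(\alpha)=0$ and $\alpha$ is nilpotent in $H^*_G(X,\W)[1/2]$.
\end{cor}
\begin{proof}
The ring $\Qc_G(X)$ is reduced, so the conditions are necessary. If $\alpha^a=2\gamma$ and $2^b\alpha^c=0$, then $\alpha^{ab+c}=0$.
\end{proof}

For $k=\mathbb{R}$ the ring $H^*_G(X,\W)[1/2]$ is the cohomology of the real points of the stack \cite{MMW}, so the second condition is a topological one.

\begin{rem}
\label{rem_brauer}
A sector $C$ is an $E$-gerbe over its rigidification $\overline C$. The weights of line bundles form the kernel of the associated map $\widehat E\to H^2_{\text{\'et}}(\overline C,\mathbb{G}_m)$, so the sector is special exactly when this map is injective. For example, let $SL_2$ act on the $PGL_2$-torsor $X$ of a quaternion algebra over $k$. Then $H^*_{SL_2}(X,\W)/2$ has dimension $0$ if the algebra is split and dimension $1$ otherwise, although the stabilizers are the same.
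\end{rem}

\section{A finiteness criterion.}

The case of Krull dimension zero has a meaning for all $\eta$-periodic theories at once. For classifying spaces of diagonalizable groups the finiteness below goes back to Haution \cite{Ha}.

\begin{theorem}
\label{thm_finite}
For a non-real field $k$ the following conditions are equivalent.
\begin{enumerate}
\item There is no special sector of rank one.
\item For some $n$ the map $\Sigma^\infty(X_{G,n})_+[\eta^{-1}]\to\Sigma^\infty(X_G)_+[\eta^{-1}]$ has a section.
\item $H^p_G(X,\W)=0$ for $p\gg0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication $(2)\Rightarrow(3)$ is clear. A special sector of rank one gives a non-nilpotent Borel class by \eqref{eq_borel}, so $(3)\Rightarrow(1)$.

Assume (1). Then all special sectors have rank zero, so the classes $b_j$ are nilpotent in $H^*_G(X,\W)$ by Theorem~\ref{thm_main}. Let $M$ be an $\eta$-periodic homotopy module. It is a module over $HW$, the zeroth truncation of the $\eta$-periodic sphere. We claim that
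\[
H^p_{\Gamma_j}(Y,M)=0\quad\text{for } p>\dim Y.
\]
For $j=0$ this is the bound on the Nisnevich cohomological dimension. If the claim holds for $j-1$, then the Gysin sequence shows that $b_j$ acts injectively on $H^p_{\Gamma_j}(Y,M)$ for all $p>\dim Y$. Since $b_j$ is nilpotent, these groups vanish.

Put $\mathcal{X}=\Sigma^\infty(X_G)_+[\eta^{-1}]$, and let $P$ be the cofiber of the map in (2), with $n$ so large that $P$ is $(\dim Y+2)$-connective. By the claim for $j=m$, all maps from $\mathcal{X}$ or its simplicial suspension to the Postnikov truncations of $P$ are zero. The spectrum $P$ is the limit of these truncations, so $[\mathcal{X},P]=0$. Hence the section exists.
\end{proof}

\section{Stable cohomotopy of finite groups.}

In this section $k$ is non-real, $G$ is a constant finite group and $X=pt$. Then $\eta$-periodic spectra are automatically $2$-local. We use the following results of Bachmann and Hopkins \cite[Theorem~1.1 and \S3]{BH}. One has $kw^*(pt)=W(k)[\beta]$ with $\deg\beta=-4$, and $kw/\beta=HW$, $kw[\beta^{-1}]=KW$. There is a ring endomorphism $\psi=\psi^3$ of $kw$ with $\psi(\beta)=9\beta$, and a fiber sequence
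\[
\mathbb{S}[\eta^{-1}]\to kw\xrightarrow{\varphi}\Sigma^4kw,\qquad \beta\varphi=\psi-1.
\]

We first show that periodic Witt theory contributes only its coefficients.

\begin{lemma}
\label{lem_KW}
Let $x\in KW^i(BG)$ restrict at the base point to an element of $I(k)[\beta^{\pm1}]$. Then $x$ is nilpotent.
\end{lemma}
\begin{proof}
Choose the embedding $G\subset\Sg_m\subset\Gamma$, with $\Sg_m$ permuting the planes $V_i$, and put $B_n=U_n/\Sg_m$. We identify $KW^*$ of a smooth variety with its $4$-periodic Witt groups \cite{Bal}.

\textbf{The Borel classes are uniformly nilpotent.} Let $\mathcal{W}$ be the Witt ring of invariant symmetric forms on finite-dimensional representations of $\Sg_m$ over $k$. By sublagrangian reduction every class is a sum of forms on simple modules. There are finitely many simple modules and they are absolutely simple, so each carries at most one form up to a scalar. Hence $\mathcal{W}/I(k)\mathcal{W}$ is a finite ring.

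For the standard orientation of $KW$, the Euler class of a symplectic bundle of rank two is, up to sign, its own Witt class \cite{PW2}. Decompose the exterior powers of $V_1\perp\dots\perp V_m$, using $\Lambda^2V_i\cong\langle1\rangle$. By the splitting principle, for $j\le m$ the class $[\Lambda^jV]$ is a unit multiple of $b_j$ plus a combination of $b_{j-2},b_{j-4},\dots$, with coefficients in $W(k)$ independent of $n$. So $b_j$ is such a combination of $[\Lambda^jV],[\Lambda^{j-2}V],\dots$, and there is $w\in\mathcal{W}$ whose image in $W^0(B_n)$ is $b_j^2$ for all $n$.

For some $a,b\ge1$ we have $w^a(1-w^b)\in I(k)\mathcal{W}$, hence $w^{ac}(1-w^b)^c=0$ for some $c$. On each $B_n$ the class $b_j$ vanishes Zariski locally, so it is nilpotent and the image of $1-w^b$ is invertible. Thus $b_j^{2ac}=0$ on all the $B_n$.

\textbf{The class $x$ is nilpotent.} The variety $Y=\Gamma/G$ is connected. The Witt groups of its local rings vanish in degrees not divisible by $4$. In the remaining degrees the pullback of $x$ is locally a form of even rank. Such forms are nilpotent, because $\langle1,u\rangle^2=2\langle1,u\rangle$. So $x$ is nilpotent locally on $Y$, hence on $Y$ by Mayer--Vietoris. Since $Y\simeq Y_{\Gamma_0}$, it is nilpotent on $Y_{\Gamma_0,n}$ with an exponent independent of $n$.

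If $x^s$ vanishes on $Y_{\Gamma_{j-1},n}$, then by the Gysin sequence it is divisible by $b_j$ on $Y_{\Gamma_j,n}$. By induction a fixed power of $x$ vanishes on all the $Y_{\Gamma,n}$. Its square then vanishes on $BG$.
\end{proof}

\begin{definition}
Put $\Qc'_G=\Qc_G[\beta]/(\beta\cdot\Qc_G^{>0})=\F_2[\beta]\times_{\F_2}\Qc_G$. Let $\theta\colon kw^*(BG)\to\Qc_G'$ be the ring homomorphism whose components are the restriction to the base point modulo $I(k)$, and $r$.
\end{definition}

\begin{theorem}
\label{thm_sphere}
For a finite group $G$ over a non-real field both homomorphisms
\[
\pi^*_\eta(BG)\to\Qc'_G,\qquad kw^*(BG)\to\Qc'_G
\]
are $F$-isomorphisms.
\end{theorem}
\begin{proof}
It suffices to consider homogeneous elements.

\textbf{The case of $kw$.} The map $\theta$ is surjective in nonpositive degrees. In positive degrees it is surjective up to powers by Theorem~\ref{thm_main}. Let $\theta(x)=0$. By Theorem~\ref{thm_main} the image of $x$ in $HW^*(BG)$ is nilpotent, so $x^a=\beta z$ for some $a$ and $z$. By Lemma~\ref{lem_KW} some power $x^b$ vanishes in $KW^*(BG)$. The suspension spectrum of $BG$ is connective, so $kw^i(BG)=KW^i(BG)$ for $i\le0$. Hence $\beta^cx^b=0$ for large $c$, and $x^{ac+b}=z^c\beta^cx^b=0$.

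\textbf{The case of the sphere.} The kernel of $\pi_\eta^*(BG)\to kw^*(BG)$ is the image of the boundary map of the fiber sequence. This map is $\pi^*_\eta(BG)$-linear, so the kernel has square zero. It remains to show that for $x\in kw^*(BG)$ of even degree some $x^{2^i}$ lies in the kernel of $\varphi$.

We have the formula
\[
\varphi(yz)=\varphi(y)\psi(z)+y\varphi(z).
\]
Indeed, its two sides are given by maps $kw\wedge kw\to\Sigma^4kw$ that agree after multiplication by $\beta$, and $[kw\wedge kw,\Sigma^{-1}HW]=0$ by connectivity.

The difference $\psi(x)-x$ is divisible by $\beta$, and at the base point it is divisible by $8$. So it lies in the kernel of $\theta$ and is nilpotent. Choose $s$ with $2^s=0$ in $W(k)$. The binomial formula shows that $z=x^{2^t}$ is fixed by $\psi$ for large $t$. Then
\[
\varphi(z^{2^s})=2^sz^{2^s-1}\varphi(z)=0.\qedhere
\]
\end{proof}

\section{Special subgroups of finite and simple groups.}

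Now $X=pt$, and $k$ is again an arbitrary perfect field of characteristic different from $2$. Denote by $d(G)$ the Krull dimension of $H^*(BG,\W)/2$. By Corollary~\ref{cor_strata} it is the largest rank of a special sector.

\begin{lemma}
\label{lem_tests}
\begin{enumerate}
\item If $(E,C)$ is special, then every nontrivial character of $E$ has even multiplicity in every representation of $G$.
\item The sector of a subgroup $E\subset G(k)$ is special if and only if all characters of $Z_G(E)$ defined over $k$ are trivial on $E$. This holds if $E\subset[Z_G(E),Z_G(E)]$, and the converse is true for algebraically closed $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A representation gives a vector bundle over $C$, which splits into eigenbundles of $E$. If the eigenbundle of $\chi$ has rank $n$, then its determinant has weight $n\chi$.

(2) The conjugacy classes are open in $\Hom(E,G)$, since $H^1(E,\operatorname{Lie}G)=0$. So $C=[pt/Z_G(E)]$, and line bundles over $C$ are characters of $Z_G(E)$. Over an algebraically closed field the abelianization of $Z_G(E)$ is the product of a diagonalizable and a unipotent group, so characters separate its elements of order at most $2$.
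\end{proof}

\begin{rem}
For $SL_n$ the lemma shows that the special subgroups are those conjugate into the centre of $(SL_2)^l$, $l=[n/2]$. So $\Qc_{SL_n}=\F_2[u_1,\dots,u_l]^{\Sg_l}$. The Pontryagin class $p_i$ goes to $\sigma_i(u)^4$, and for even $n$ the Euler class goes to $\sigma_l(u)^2$, in agreement with \cite{An}.
\end{rem}

\begin{cor}
Let $G$ be a constant finite group with a Sylow $2$-subgroup $P$. Then $d(G)=0$ if and only if $P$ is abelian and $k$ contains a root of unity whose order is the exponent of $P$.
\end{cor}
\begin{proof}
The condition says that the characters $P\to k^\times$ have trivial common kernel. If the common kernel is nontrivial, then it contains an involution $z$ central in $P$. Since $P\subset Z_G(z)$, the subgroup $\langle z\rangle$ is special. Conversely, assume the condition and let $z\in P$ be an involution. The transfer $Z_G(z)\to P$ takes the central element $z$ to an odd power of $z$, that is, to $z$. Composing it with a suitable character of $P$, we see that $\langle z\rangle$ is not special.
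\end{proof}

\begin{cor}
The rings $H^*(B\Sg_n,\W)/2$ and $H^*(\Sg_{[n/2]},\F_2)$ admit $F$-isomorphisms to the same ring. In particular, $d(\Sg_n)=[n/4]$.
\end{cor}
\begin{proof}
A sector of $\Sg_n$ is an isomorphism class of faithful $E$-sets $\Omega$ with $n$ elements. Write $\Omega=\coprod m_i\,(E/E_i)$ with distinct $E_i$ and $m_i\ge1$. The centralizer of $E$ is $\prod (E/E_i)\wr\Sg_{m_i}$. Its abelianization is the elementary abelian group $\prod(E/E_i\times\Sg_{m_i}^{ab})$, and $E$ maps to the factor $E/E_i$ by multiplication by $m_i$. So the sector is special exactly when $m_i$ is even for all $E_i\ne E$. This means that $\Omega=\Omega'\sqcup\Omega'$, with one more fixed point if $n$ is odd. The rule $\Omega\mapsto\Omega'$ identifies the special sectors of $\Sg_n$ with all the sectors of $\Sg_{[n/2]}$, compatibly with morphisms. Now apply Theorem~\ref{thm_main} and Quillen's theorem.
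\end{proof}

For a split simple group $G$ let $\kappa(G)$ be the dimension of the $(-1)$-eigenspace of the longest element $w_0$ of the Weyl group. This is the rank of a maximal compact subgroup of the split real group of the same type. It equals $[n/2]$ in type $A_{n-1}$, $2l$ in type $D_{2l+1}$, $4$ in type $E_6$, and the rank of $G$ in the other types.

\begin{theorem}
\label{thm_simple}
\begin{enumerate}
\item For a split simply connected simple group $G$ we have $d(G)=\kappa(G)$.
\item For the split group $G=SO_{4l+2}$, $l\ge1$, we have $d(G)=2l+1=\kappa(G)+1$.
\item For $k=\mathbb{C}$ the spectrum of $H^*(BE_8,\W)$ has irreducible components of dimensions $8$ and $5$.
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{(1)} Let $T^-\subset G$ be the split torus of dimension $\kappa(G)$ inverted by $w_0$, and let $E$ be its $2$-torsion. A representative $\dot w_0$ centralizes $E$, and $[\dot w_0,t]=t^{-2}$ for $t\in T^-$. So $T^-$ lies in the derived subgroup of $Z_G(E)$, and $d(G)\ge\kappa(G)$.

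For the opposite inequality let $E\subset G(\overline k)$ come from a special sector. We use only Lemma~\ref{lem_tests}(1). For $SL_n$ and $Sp_{2n}$ the bound follows from the standard representation, whose characters span $\widehat E$.

For $Spin_n$ the nontrivial eigenspaces of $E$ in the vector representation have even dimension. So $E$ lies in a maximal torus and has rank at most $[n/2]$. If $n=4l+2$, then $E$ is not the whole $2$-torsion of the torus. Indeed, the difference of two distinct weights of a half-spin representation has entries $0,\pm1$, and an even number of its $2l+1$ entries are nonzero. So it is not twice a weight, and the $2$-torsion acts on this representation by pairwise distinct characters.

For the exceptional groups we use the representations $R$ of dimensions $7$, $27$, $56$ and $248$, regarding $F_4$ as a subgroup of $E_6$. The restriction of $R$ to $E$ is $U\oplus U$, plus a trivial line if $\dim R$ is odd. Let $n_\chi$ be the multiplicities in $U$ and let $t=\sum n_\chi\chi$, regarded as an integer-valued function on $E$. Then $t(g)=\dim U-\dim R^{g=-1}$. The mean value of $t$ on $E$ is $n_0$, and the mean value of $t^2$ is
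\[
\sum_\chi n_\chi^2\ge \dim U-n_0+n_0^2.
\]
The dimensions $\dim R^{g=-1}$ are known from the classification of involutions (see \cite{Gr2}; they depend only on the weights of $R$). The value $56$ occurs only for the central involution of $E_7$. In each case we take a polynomial $F$ such that $F(t(g))=0$ for all noncentral involutions $g$:
\[
\begin{array}{c|c|c|c|c|c}
G&\dim U&\dim R^{g=-1}&F(t)&\sum_{E}F(t)\le&\text{mean}\ge\\ \hline
G_2&3&4&t+1&4&1\\
F_4,E_6&13&12,16&(t-1)(t+3)&192&10\\
E_7&28&24,32,56&t^2-16&1536&12\\
E_8&124&112,128&(t-12)(t+4)&14336&56
\end{array}
\]
In the last row the mean is at least $76+n_0^2-9n_0\ge56$, and the other rows are immediate. Dividing the sum by the mean, we find that $|E|$ is at most $2^2$, $2^4$, $2^7$ and $2^8$ respectively.

\textbf{(2)} The standard representation gives $d(G)\le2l+1$. The $2$-torsion of the torus $(SO_2)^{2l+1}$ is centralized by $G\cap(O_2)^{2l+1}$. There are at least two factors, so each $SO_2$ is inverted by an element of this group. Hence the torus lies in the derived subgroup of the centralizer, and its $2$-torsion is special.

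\textbf{(3)} A component of dimension $8$ exists by (1). The group $E_8(\mathbb{C})$ contains the Jordan subgroup $E$ of rank $5$, found by Thompson and Alekseevskii. Its centralizer $Q$ has order $2^{15}$ and satisfies $[Q,Q]=E$ \cite{Gr1,CLSS}. So $E$ is special. If $E'\supset E$ is special, then
\[
E'\subset[Z_G(E'),Z_G(E')]\subset[Q,Q]=E.
\]
Thus $E$ is a maximal special subgroup, and it gives a component of dimension $5$ by Corollary~\ref{cor_strata}.
\end{proof}

\end{document}
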